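\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\rd}{read}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\low}{low}

\title[Projective measure without projective Baire]
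{Projective Measure Without Projective Baire,\\ from an Inaccessible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Friedman and Schrittesser:
consistently, every set of reals definable from a countable sequence of
ordinals is Lebesgue measurable, while some $\Delta^1_3$ set lacks the Baire
property. The proof uses an inaccessible cardinal in place of their Mahlo
cardinal, and this hypothesis is optimal.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to separate \emph{Lebesgue measurability} from the
\emph{Baire property} in the projective hierarchy by elementary means. We
prove the following.

\begin{thm}\label{t.main}
If $\ZFC$ is consistent with the existence of an inaccessible cardinal, then
it is consistent with the conjunction of these two statements:
\begin{itemize}
\item Every set of reals definable from an $\omega$-sequence of ordinals, and
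so every projective set, is Lebesgue measurable.
\item Some lightface $\Delta^1_3$ set does not have the Baire property.
\end{itemize}
\end{thm}

Friedman and Schrittesser \cite{FS} obtained the same conclusion from a Mahlo
cardinal. Their proof iterates an Easton supported Jensen coding, interleaved
with amalgamations of Boolean algebras. It needs a theory of stratified
forcing to preserve cardinals along the way.

We do not iterate coding forcings at all. We force once with a \emph{product}
defined in $L$, and then pass to an inner model. The coding is built from
scratch, without fine structure, square sequences or Suslin trees. We assume
neither Jensen's Coding Theorem nor any result of \cite{FS}.

Section~\ref{s.overview} outlines the argument. Section~\ref{s.coding}
develops the coding, Section~\ref{s.sign} studies the inner models we are
allowed to use, and Section~\ref{s.main} assembles them.

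\subsection{Some History of the Problem}

Starting from an inaccessible, Solovay \cite{So} built a model in which all
projective sets are measurable and have the Baire property. Shelah \cite{Sh1}
showed that the inaccessible can be dropped for category but not for measure:
if all $\mathbf{\Sigma}^1_3$ sets are measurable, then $\omega_1$ is
inaccessible in $L$. Bartoszy\'nski \cite{Ba} and Raisonnier and Stern
\cite{RS} proved that measurability of all $\mathbf{\Sigma}^1_2$ sets implies
the Baire property for them. Thus neither the hypothesis nor the complexity in
Theorem~\ref{t.main} can be lowered.

Shelah \cite{Sh2} also found a model of $\ZF$ with Dependent Choice in which
all sets are measurable and some set lacks the Baire property; see \cite{JR}
for an exposition. That set is not projective. Judah and Shelah \cite{JS} and
Bagaria and Woodin \cite{BW} separated the two properties at the
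$\mathbf{\Delta}^1_3$ and $\mathbf{\Delta}^1_4$ levels. The full projective
separation came with \cite{FS}, which asks for its exact consistency strength.
Our proof, together with \cite{Sh1}, answers this.

\begin{cor}
The theory in Theorem~\ref{t.main} is equiconsistent with $\ZFC$ plus an
inaccessible. So is $\ZF$ with Dependent Choice, measurability of all sets of
reals, and a $\Delta^1_3$ set without the Baire property.
\end{cor}

Several ideas below are borrowed.
\begin{itemize}
\item The asymmetry between measure and category comes from unbounded reals,
as in \cite{Sh2,JR,FS}.
\item Section~\ref{s.coding} is a special-purpose form of Jensen coding
\cite{BJW}. Chains of Skolem hulls and the use of their theories as codes come
from there and from Friedman's simplification \cite{Fr1}. Clause (C6) is
David's trick \cite{Da,Fr2}.
\item Our \emph{keys} play the role of the generic coding areas of \cite{FS}.
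\item Coding by discarding coordinates of a product is an old method, used by
Harrington and by Kanovei and Lyubetsky; see \cite{KL}. The word
\emph{signature} reflects a resemblance to Lamport's one-time signatures
\cite{La}.
\item Amalgamating mutually generic extensions is in the spirit of balanced
forcing \cite{LZ}. Hoffelner \cite{Ho} also uses products to show that what is
possible in an allowed extension does not depend on the stage.
\end{itemize}

\subsection{What Remains Open?}

The features of random forcing that matter for our construction are isolated
in Lemma~\ref{l.random}. This suggests the following.

\begin{question}
Which other patterns of projective regularity discussed in \cite[\S1.2]{FS}
can be obtained by changing the unboundedness clause in
Definition~\ref{d.good}?
\end{question}

\section{Notation and Preliminaries}

\subsection{General Set Theory}

Reals are elements of $\omega^\omega$, which carries the product of the
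measures giving $\{n\}$ weight $2^{-n-1}$. A real $x$ is \emph{unbounded over}
$M$ if no real $f\in M$ satisfies $x(n)\le f(n)$ for all $n$.

A \emph{string} is a function $t$ from an ordinal $\lh(t)$ into $2$. Given
strings $t_i$ indexed by a cofinal subset of $\mu$, we write
$\lim_{i\to\mu}t_i$ for the string of length $\mu$ which has value $1$ at
$\xi$ exactly when $t_i(\xi)=1$ for all sufficiently large $i$.

The theory $\ZF^-$ includes Collection. We identify sequences of strings with
sets of ordinals by G\"odel pairing. If a transitive model of $\ZF^-$ of
height $\eta$ contains a set of ordinals $b$, then $L_\eta[b]\models\ZF^-$. We
also use this consequence of condensation: if $b\subseteq L_\kappa$ and
$\kappa>\omega$ is regular in $L[b]$, then each bounded subset of $\kappa$ in
$L[b]$ has position below $\kappa$ in the canonical well-order of $L[b]$.

Let $\mathcal L\subseteq L$ be the following infinitary language, whose
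variables range over reals. Its atomic formulas are $v(n)=l$ for
$n,l\in\omega$. It is closed under negation, under $\exists v$, and under
conjunction of constructible sets of formulas with finitely many free
variables in total. The next lemma is folklore.

\begin{lem}\label{l.infinitary}
Every set of reals in $L(\R)$ is defined over the reals by a formula of
$\mathcal L$ with finitely many real parameters.
\end{lem}

\begin{proof}
Let $L_0(\R)=V_\omega\cup\omega^\omega$. By recursion in $L$ we define sets
$\mathcal T_\alpha$ of terms whose values at real arguments exhaust
$L_\alpha(\R)$. At the same time we define formulas of $\mathcal L$ expressing
$\in$ and $=$ between such values.

Start with the variables and with constants for the elements of $V_\omega$.
Given $\mathcal T_\alpha$, any first-order statement about $L_\alpha(\R)$ with
terms as parameters translates into $\mathcal L$: replace $\exists x$ by
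$\bigvee_{\tau\in\mathcal T_\alpha}\exists\bar v$, and $x$ by $\tau(\bar v)$.
To get $\mathcal T_{\alpha+1}$, add the terms
$\{x : L_\alpha(\R)\models\phi(x,\bar\tau)\}$. Atomic statements about these
are first-order statements about $L_\alpha(\R)$, so they translate. Take
unions at limits. A set of reals $\tau(\bar y)$ is now defined by the
translation of $v\in\tau(\bar y)$.
\end{proof}

\subsection{Forcing}

We use the product lemma and the intermediate model theorem
\cite[Chapter~15]{Je}, and the following facts from \cite{So} and
\cite[Chapters~15 and~26]{Je}.

\begin{fct}\label{f.coll}
Let $\lambda$ be an infinite ordinal.
\begin{enumerate}
\item $\Coll(\omega,\lambda)$ is weakly homogeneous. If
$|\mathbb P|\le|\lambda|$, then $\mathbb P\times\Coll(\omega,\lambda)$ is
forcing equivalent to $\Coll(\omega,\lambda)$.
\item Suppose $g$ is $\Coll(\omega,\lambda)$-generic over $W$, $a\in W[g]$ is
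a set of ordinals, and $\lambda$ is uncountable in $W[a]$. Then $W[g]$ is a
$\Coll(\omega,\lambda)$-generic extension of $W[a]$.
\end{enumerate}
\end{fct}

\begin{fct}\label{f.random}
A real $r$ is random over $M$ if and only if it avoids all null Borel sets
coded in $M$. In that case every real of $M[r]$ is bounded by a real of $M$.
For each formula $\chi$ with parameters in $M$, there is a Borel set coded in
$M$ which contains a random real $r$ exactly when $M[r]\models\chi(r)$.
\end{fct}

\begin{lem}\label{l.mutual}
Let $M\subseteq W$ be inner models of $\ZFC$, and let $k$ be generic over $W$
for a poset $\mathbb P\in M$.
\begin{enumerate}
\item Every set of ordinals in $M[k]\cap W$ belongs to $M$.
\item A real $x\in W$ which is unbounded over $M$ is unbounded over $M[k]$.
\item Suppose $|\mathbb P|<\kappa$ and $\kappa$ is regular in $W$. A string
$Y\in W[k]$ of length $\kappa$ whose proper initial segments lie in $W$
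belongs to $W$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\tau\in M$ and $p$ forces $\tau=\check b$ over $W$, then
$b=\{\xi:p\Vdash\xi\in\tau\}\in M$.

(2) Suppose $\dot f\in M$ and $p$ forces over $W$ that $\dot f$ bounds $x$.
Let $h(n)$ be the least value which some $q\le p$ forces on $\dot f(n)$. Then
$h\in M$ and $h$ bounds $x$.

(3) A single condition in $k$ decides $\dot Y\res\xi$ for cofinally many
$\xi$.
\end{proof}

\section{Overview of the Proof}\label{s.overview}

\subsection{Signing Reals}

Let $\kappa$ be the least inaccessible of $L$; it will become $\omega_1$. We
define trees $T_m$ of height $\kappa$, for $m\in\omega$. One \emph{block} of
our forcing adds a string $C$ of length $\kappa$, its \emph{key}, and for each
$m$ a string $Y_m$ such that $(C,Y_m)$ is a branch through $T_m$. Each of
these strings is coded by its own bounded subset of $\kappa$.

The block lies in $L$ and does not depend on any real we may want to code. To
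\emph{sign} a set $B\subseteq\omega$, we keep the codes of $C$ and of the
$Y_m$ with $m\in B$, and discard the others. The discarded branches cannot be
recovered. By David's trick, ``$B$ has been signed'' becomes a $\Sigma^1_3$
statement.

\subsection{The Irregular Set}

Each real will be signed as belonging to exactly one of two sets $\Gamma_0$
and $\Gamma_1$. We obey one rule: a real which enters $\Gamma_1$ must be
unbounded over the model we started from. Then $\Gamma_1$ has no perfect
subset. It is also not meager, since Cohen reals may enter it.

Mutually generic extensions obeying the rule can be amalgamated. Therefore, if
we realize every permitted kind of extension, the truth of a statement in the
final $L(\R)$ can be computed in any stage containing its parameters. Adding a
random real $r$ to a stage $M$ does not change which reals are unbounded. So
the computation also works in $M[r]$, and Solovay's argument gives
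measurability.

\subsection{The Coding}

Below the first inaccessible, one string $t$ can deliver an arbitrary message
at every cardinal $\alpha$ at once, through $t\res\alpha$. We extend a
condition by writing $t\res\alpha$ at \emph{all} new positions between
$\alpha$ and $\alpha^+$. This one step serves the successor coding, the
singular coding and David's trick together.

\section{Jensen Coding below the First Inaccessible}\label{s.coding}

From now on $\kappa$ is the least inaccessible of $L$. Unless we say
otherwise, \emph{cardinal} means infinite cardinal of $L$, and $\alpha^+$ and
$|\zeta|$ are computed in $L$. We call $|\zeta|$ the \emph{level} of an
infinite ordinal $\zeta$. In this section we work in $L$, except where generic
filters are mentioned.

\subsection{Building Blocks}

The next lemma and the singularity of limit cardinals below $\kappa$ are our
reasons for taking $\kappa$ least.

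\begin{lem}\label{l.alpha}
Let $X\prec L_\theta$, where $\theta\ge\kappa$ and $L_\theta\models\ZF^-$. If
$\alpha\subseteq X$ is a cardinal and $X$ meets $[\alpha,\kappa)$, then
$\alpha\in X$ and $X\cap L_{\alpha^+}$ is transitive.
\end{lem}

\begin{proof}
Let $\alpha'$ be the least ordinal in $X\setminus\alpha$, and suppose
$\alpha'>\alpha$. If $\cf(\alpha')<\alpha'$, then $\cf(\alpha')<\alpha$, and
so $X\cap\alpha'=\alpha$ is cofinal in $\alpha'$, which is absurd. If
$\alpha'=\rho^+$, then $\rho<\alpha$, and so $\alpha'\le\alpha$. Hence
$\alpha'$ is an inaccessible below $\kappa$, a contradiction. Finally, each
nonempty element of $X\cap L_{\alpha^+}$ is the range of a function in $X$
with domain $\alpha$.
\end{proof}

Consider the language with $\in$, one distinguished constant, and a constant
for each ordinal. Number its sentences by G\"odel pairing, so that for each
cardinal $\alpha$, the sentences with ordinal constants below $\alpha$ are
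those with numbers below $\alpha$.

A string $t$ of length $\alpha$ is a \emph{code} if it is the characteristic
function of the theory of a structure $(L_\eta,\in,w,\xi)_{\xi<\alpha}$ in
which every element is definable and $w$ is a function with
$\alpha\in\dom(w)$. We then put $[t]=w(\alpha)$; for other strings
$[t]=\emptyset$. The structure is the transitive collapse of the term model of
$t$. So any transitive model of $\ZF^-$ containing $t$ contains $[t]$ and
computes it correctly.

\begin{lem}[Compression]\label{l.compress}
Let $\gamma<\kappa$ be a cardinal, and let $w(\alpha)\in L_{\alpha^+}$ be
given for each cardinal $\alpha\le\gamma$. There is a string $t$ of length
$\gamma$ with $[t\res\alpha]=w(\alpha)$ for every such $\alpha$.
\end{lem}

\begin{proof}
Let $t$ be the theory of $(L_\kappa,\in,w,\xi)_{\xi<\gamma}$. Then
$t\res\alpha$ is the theory of the Skolem hull of $\alpha\cup\{w\}$. This hull
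contains $\gamma$. By Lemma~\ref{l.alpha} it contains $\alpha$, and its
transitive collapse fixes $\alpha$ and $w(\alpha)$.
\end{proof}

\begin{dfn}
Let $\zeta<\kappa$ have uncountable level $\mu$.
\begin{enumerate}
\item If $\mu$ is a successor cardinal, $e_\zeta$ is the $<_L$-least string of
length $\mu$ coding a well-order of type $\zeta$.
\item If $\mu$ is a limit cardinal, $\beta(\zeta)$ is the least $\beta>\zeta$
such that $L_\beta$ satisfies $\ZF^-$ and ``$|\zeta|=\mu$ and $\mu$ is
singular''. Note that $\beta(\zeta)<\mu^+$. Let $f_\zeta$ be the $<_L$-least
element of $\prod_{\alpha<\mu}[\alpha,\alpha^+)$ which eventually dominates
all elements of this product lying in $L_{\beta(\zeta)}$. Here $\alpha$ ranges
over cardinals.
\end{enumerate}
If $[t]$ is a triple $(x,\epsilon,v)$, put $\tp(t)=x$ and
$\rd_\zeta(t)=v(e_\zeta\res\epsilon)$. Whenever one of these expressions does
not yield a string, its value is $\emptyset$.
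\end{dfn}

The function $f_\zeta$ exists by diagonalization: enumerate the functions to
be dominated in order type $\mu$, and at $\alpha$ exceed the first $\alpha$ of
them.

\begin{dfn}\label{d.trees}
A \emph{test ordinal} is an $\eta$ such that $L_\eta$ satisfies $\ZF^-$ and
has an inaccessible. We write $\kappa_\eta$ for the least inaccessible of
$L_\eta$.

For $\nu<\kappa$, let $S_\nu$ be the set of cardinals $\gamma\in(\nu,\kappa)$
for which there is a largest test ordinal $\eta$ with $\kappa_\eta=\gamma$,
and $L_\eta\models$ ``$\gamma^{+\nu}$ is the largest cardinal''. The $S_\nu$
are pairwise disjoint sets of limit cardinals.

Let $\#(\sigma,m)$ be $1$ plus the position of $(\sigma,m)$ in $<_L$. For
$m\in\omega$, the tree $T_m$ consists of the pairs $(\sigma,\tau)$ of
constructible strings of a common length $\ell<\kappa$ such that, for all
$\xi<\gamma\le\ell$,
\[
\gamma\in S_{\#(\sigma\res\xi,\,m)}\quad\Longrightarrow\quad
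\tau\res\gamma\notin L_{\beta(\gamma)}.
\]
A \emph{branch} through $T_m$ is a pair of strings of length $\kappa$ whose
proper initial segments belong to $T_m$.
\end{dfn}

These definitions are made over $L_\kappa$ without parameters, so they can be
interpreted in any $L_{\kappa_\eta}$. We write $T^\eta_m$ for the resulting
trees. The definition at an ordinal of level $\mu$ refers only to the
cardinals up to $\mu$ and to witnesses for absolute properties, which appear
below $\mu^+$. This gives the following \emph{agreement} for test ordinals
$\eta\le\bar\eta$.
\begin{itemize}
\item If $\mu<\kappa_\eta$ is a cardinal of $L_{\bar\eta}$, then $L_\eta$ and
$L_{\bar\eta}$ have the same cardinals up to $\mu$, and the same $e_\zeta$ and
$f_\zeta$ for $\zeta<(\mu^+)^{L_\eta}$.
\item If $\kappa_\eta$ is a cardinal of $L_{\bar\eta}$, then $T^\eta_m$
consists of the nodes of $T^{\bar\eta}_m$ of length less than $\kappa_\eta$.
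\end{itemize}

\begin{dfn}[Decoding]\label{d.decode}
Let $\eta$ be a test ordinal and $\alpha<\kappa_\eta$ an uncountable cardinal
of $L_\eta$. Interpret levels, $\alpha^+$, $e_\zeta$ and $f_\zeta$ in
$L_\eta$. Suppose $F$ assigns strings to the ordinals in $[\alpha,\alpha^+)$.
Extend it to $[\alpha,\kappa_\eta)$ by recursion: for $\zeta$ of level
$\mu>\alpha$, let
\begin{equation}\label{e.rules}
F(\zeta)=
\begin{cases}
\lim_{\xi\to\mu}\rd_\zeta(F(\xi)) & \text{if $\mu$ is a successor cardinal,}\\
\lim_{\rho\to\mu}F(f_\zeta(\rho)) & \text{if $\mu$ is a limit cardinal.}
\end{cases}
\end{equation}
Put $\dec^\eta_\alpha(F)=\lim_{\mu\to\kappa_\eta}\tp(F(\mu))$. Here $\rho$ and
$\mu$ range over cardinals of $L_\eta$. If $F$ is given on a larger domain, we
first restrict it to $[\alpha,\alpha^+)$.

We say that $\eta$ \emph{$m$-accepts $(F,F')$ at $\alpha$} if the following
holds, where $b$ and $b'$ are the restrictions of $F$ and $F'$ to
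$[\alpha,\alpha^+)$: either $L_\eta[b,b']\not\models\ZF^-$, or
$(\dec^\eta_\alpha(F),\dec^\eta_\alpha(F'))$ is a branch through $T^\eta_m$.
\end{dfn}

The recursion can be carried out in any transitive model of $\ZF^-$ of height
$\eta$ which contains its input.

\subsection{Definition of the Forcing}

Let $\lambda<\kappa$ be a successor cardinal and $A\subseteq\omega$.

\begin{dfn}
A condition in the \emph{block} $Q(\lambda,A)$ is a sequence
$p=\langle(y_c,s_c,R_c):c\in A\cup\{*\}\rangle$ of \emph{components}. Each
component $(y,s,R)$ satisfies the following.
\begin{enumerate}
\item[(C1)] $y$ is a string of length less than $\kappa$, and $s$ is a
function. The domain of $s$ is a union of intervals $[\alpha,\delta)$, where
$\alpha$ is a cardinal, $\lambda\le\alpha\le\lh(y)$, and the $\delta$ used for
a given $\alpha$ are bounded below $\alpha^+$.
\item[(C2)] If $\zeta\in\dom(s)$ has level $\alpha$, then $s(\zeta)$ is a
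string of length $\alpha$ and $\tp(s(\zeta))=y\res\alpha$.
\item[(C3)] Let $\zeta<\kappa$ have limit level $\mu>\lambda$. For all
sufficiently large cardinals $\alpha<\mu$, we have $f_\zeta(\alpha)\in\dom(s)$
if and only if $\zeta\in\dom(s)$, and in that case
$s(f_\zeta(\alpha))=s(\zeta)\res\alpha$.
\item[(C4)] $R\subseteq\dom(s)$ consists of ordinals whose level is a
successor cardinal above $\lambda$, and at most $\alpha$ of them have level
$\alpha^+$.
\end{enumerate}
In addition, for each $m\in A$:
\begin{enumerate}
\item[(C5)] $\lh(y_m)\le\lh(y_*)$, $(y_*\res\lh(y_m),y_m)\in T_m$, and
$\dom(s_m)\subseteq\dom(s_*)$.
\item[(C6)] If $\eta$ is a test ordinal, $\alpha<\kappa_\eta$ is a cardinal
and $[\alpha,(\alpha^+)^{L_\eta})\subseteq\dom(s_m)$, then $\eta$ $m$-accepts
$(s_*,s_m)$ at $\alpha$.
\end{enumerate}
We let $q\le p$ if in each component $y^q\supseteq y^p$, $s^q\supseteq s^p$,
$R^q\supseteq R^p$, and $q$ \emph{keeps the promises} of $p$. The latter means
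that whenever $\zeta\in R^p$ has level $\alpha^+$ and
$\xi\in\dom(s^q)\setminus\dom(s^p)$ has level $\alpha$,
\[
s^p(\zeta)\res\xi\ \subseteq\ \rd_\zeta(s^q(\xi)).
\]
\end{dfn}

We call $y_*$ the \emph{key} of $p$. The union of the keys in a generic filter
is the key of that filter. Two observations are immediate from the definition.
\begin{itemize}
\item The key of a condition can be end-extended arbitrarily. So the key of a
generic filter does not belong to the model over which it is generic.
\item For $A'\subseteq A$, deleting the components in $A\setminus A'$ is a
projection onto $Q(\lambda,A')$. Indeed, (C5) and (C6) for $m$ survive any
extension of the component $*$.
\end{itemize}

The next lemma will be applied both to generic filters and to collapsed
descending sequences. The set $G$ need not belong to $L_{\bar\eta}$, nor to
$L$.

\begin{lem}\label{l.decode}
Let $\bar\eta$ be a test ordinal, and interpret all notions in $L_{\bar\eta}$.
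Let $G\subseteq Q(\lambda,A)$ be directed, and let
$\alpha\in[\lambda,\kappa_{\bar\eta})$ be a cardinal. Suppose that for each
$c$, every $\zeta\in[\alpha,\kappa_{\bar\eta})$ lies in $\dom(s^p_c)$ for some
$p\in G$, and also in $R^p_c$ if its level is a successor cardinal above
$\alpha$. Put $F_c=\bigcup_{p\in G}s^p_c$ and $Y_c=\bigcup_{p\in G}y^p_c$.

Then $\dec^{\bar\eta}_\alpha(F_c)=Y_c$, and for each $m\in A$:
\begin{enumerate}
\item $(Y_*,Y_m)$ is a branch through $T^{\bar\eta}_m$;
\item every test ordinal $\eta\le\bar\eta$ with $\kappa_\eta>\alpha$
$m$-accepts $(F_*,F_m)$ at $\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
Each $F_c$ satisfies \eqref{e.rules} at all levels above $\alpha$. At
successor levels this holds because promises are kept, and at limit levels it
holds by (C3). Now (C2) gives $\dec^{\bar\eta}_\alpha(F_c)=Y_c$, and (C5)
gives (1).

For (2), note that $\kappa_\eta\le\kappa_{\bar\eta}$. Let $\mu$ be the largest
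cardinal of $L_{\bar\eta}$ with $\mu\le\kappa_\eta$. If $\mu=\kappa_\eta$,
then by agreement the decoding for $\eta$ reproduces $F_c\res[\alpha,\mu)$.
Its output is $Y_c\res\mu$, and $(Y_*\res\mu,Y_m\res\mu)$ is a branch through
$T^\eta_m$.

Suppose $\mu<\kappa_\eta$. Then $\kappa_\eta$ has size $\mu$ in
$L_{\bar\eta}$, so $\eta<(\mu^+)^{L_{\bar\eta}}$. By agreement, the decoding
for $\eta$ reproduces $F_c$ up to $(\mu^+)^{L_\eta}$. Hence
$\dec^\eta_\alpha(F_c)=\dec^\eta_\mu(F_c)$. Moreover, a transitive model of
$\ZF^-$ of height $\eta$ containing the inputs at $\alpha$ contains the inputs
at $\mu$. So it suffices that $\eta$ $m$-accepts $(F_*,F_m)$ at $\mu$. This is
(C6) for any $p\in G$ with $(\mu^+)^{L_\eta}\in\dom(s^p_m)$.
\end{proof}

\subsection{Extendibility}

The domains of our conditions will be cut out by Skolem hulls. For
$z\in L_\theta$, let
\[
E(\theta,z)=\{\theta'<\theta : z\in L_{\theta'}\prec L_\theta\}.
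\]

\begin{dfn}
Let $\theta>\kappa$, $L_\theta\models\ZF^-$ and $z\in L_\theta$. Write
$X_\alpha$ for the Skolem hull of $\alpha\cup\{z\}\cup E(\theta,z)$ in
$L_\theta$, and put $\gamma=\sup(X_0\cap\kappa)$. For an uncountable cardinal
$\lambda<\kappa$, we call $(\theta,z)$ a \emph{$\lambda$-frame} if
$E(\theta,z)$ has order type at most $\lambda$ and $\lambda<\gamma$.

For cardinals $\alpha\in[\lambda,\gamma]$, let
$\pi_\alpha\colon X_\alpha\to L_{\eta_\alpha}$ be the transitive collapse, and
let $\delta_\alpha=X_\alpha\cap\alpha^+$.
\end{dfn}

Any $z\in L_{\kappa^+}$ from which $\lambda$ is definable belongs to a
$\lambda$-frame: take $\theta=\min E(\kappa^+,z)$.

\begin{lem}\label{l.frame}
Every $\lambda$-frame has the following properties.
\begin{enumerate}
\item $\gamma<\kappa$ is a limit cardinal, and $X_\gamma\cap\kappa=\gamma$.
Thus $\delta_\gamma=\gamma=\kappa_{\eta_\gamma}$. For
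$\lambda\le\alpha<\gamma$ we have $\alpha\in X_\alpha$, and
$\delta_\alpha<\alpha^+$ is the successor of $\alpha$ in $L_{\eta_\alpha}$.
\item Suppose $\lambda\le\mu\le\gamma$, $\eta>\eta_\mu$ and
$L_\eta\models\ZF^-$. Then $L_\eta$ contains the sequence
$\langle\pi_\mu[X_\alpha]:\lambda\le\alpha\le\mu\rangle$ and sees that its
$\alpha$-th term has size $\alpha$. In particular $L_\eta$ sees that
$|\delta_\mu|=\mu$, and if $\mu=\gamma$, that $\gamma$ is singular.
\item Let $\zeta$ have limit level $\mu\in(\lambda,\gamma]$. For all
sufficiently large cardinals $\alpha<\mu$,
\[
f_\zeta(\alpha)<\delta_\alpha\iff\zeta<\delta_\mu .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The set $X_0\cap\kappa$ has size at most $\lambda$ and is closed under
cardinal successor. Let $\rho\in X_0\cap\kappa$, and let $h$ be a Skolem
function with parameters in $X_0$. Then $\sup(h[\rho^{<\omega}]\cap\kappa)$ is
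below $\kappa$ and lies in $X_0$. Hence $X_\gamma\cap\kappa=\gamma$. The rest
follows from Lemma~\ref{l.alpha}.

(2) For $\theta'\in X_\mu$, elementarity applied to each formula shows that
$L_{\theta'}\prec L_\theta$ if and only if
$L_{\pi_\mu(\theta')}\prec L_{\eta_\mu}$. Writing $\bar z=\pi_\mu(z)$, we get
$\pi_\mu[E(\theta,z)]=E(\eta_\mu,\bar z)$. So $\pi_\mu[X_\alpha]$ is the hull
of $\alpha\cup\{\bar z\}\cup E(\eta_\mu,\bar z)$ in $L_{\eta_\mu}$, and
$L_\eta$ can compute all these hulls. For the last claim, note that
$\pi_\gamma[X_\lambda]\cap\gamma$ is cofinal in $\gamma$.

(3) If $\zeta<\delta_\mu$, then $\zeta\in X_\alpha$ for large $\alpha<\mu$,
and so $f_\zeta(\alpha)\in X_\alpha\cap\alpha^+$. If $\zeta\ge\delta_\mu$,
then $\beta(\zeta)>\eta_\mu$ by (1). By (2), the function
$\alpha\mapsto\delta_\alpha=\pi_\mu[X_\alpha]\cap\alpha^+$ on $[\lambda,\mu)$
lies in $L_{\beta(\zeta)}$. So $f_\zeta$ eventually dominates it.
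\end{proof}

A condition in $Q(\lambda,A)$ \emph{fills} a $\lambda$-frame if each of its
components satisfies
\[
\lh(y)=\gamma,\qquad
\dom(s)=\bigcup_{\lambda\le\alpha<\gamma}[\alpha,\delta_\alpha),\qquad
R=\bigcup_{\lambda\le\alpha<\gamma}X_\alpha\cap[\alpha^+,\alpha^{++}).
\]

\begin{lem}[Extendibility]\label{l.extend}
Given a $\lambda$-frame, every $p\in Q(\lambda,A)\cap X_\lambda$ has an
extension which fills it.
\end{lem}

\begin{proof}
For $\lambda\le\alpha<\gamma$, both $p$ and $\alpha$ lie in $X_\alpha$. So the
lengths, domains and promise sets of $p$ are contained in those required of
the extension $q$. It remains to choose the strings $y^q_c$ and the new values
of $s^q_c$.

By Lemma~\ref{l.compress}, take $t$ of length $\gamma$ with
$[t\res\alpha]=\beta(\alpha)$ for all uncountable limit cardinals
$\alpha\le\gamma$. Extend $y^p_*$ by zeros to length $\gamma$, and let $y^q_m$
be $y^p_m$ followed by $t$. For a limit cardinal
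$\alpha\in(\lh(y^p_m),\gamma]$, the string $y^q_m\res\alpha$ ends with
$t\res\alpha$. It cannot belong to $L_{\beta(\alpha)}$, since otherwise
$\beta(\alpha)$ would too. This gives (C5).

For $\lambda\le\alpha<\gamma$, pick
$\epsilon_\alpha\in(\delta_\alpha,\alpha^+)$ so large that
$L_{\epsilon_\alpha}$ contains a surjection from $\alpha$ onto
$\delta_\alpha$, and that the strings $e_\zeta\res\epsilon_\alpha$ are
distinct for distinct $\zeta\in X_\alpha$ of level $\alpha^+$. Fix a component
$c$, and let $v_\alpha$ be the function
\[
e_\zeta\res\epsilon_\alpha\ \mapsto\ s^p_c(\zeta)\res\epsilon_\alpha
\qquad(\zeta\in R^p_c\text{ of level }\alpha^+).
\]
By Lemma~\ref{l.compress}, take $t_c$ of length $\gamma$ such that
\[
[t_c\res\alpha]=(y^q_c\res\alpha,\ \epsilon_\alpha,\ v_\alpha)
\qquad(\lambda\le\alpha<\gamma).
\]
For every new position $\xi$ of level $\alpha$, put
$s^q_c(\xi)=t_c\res\alpha$.

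Clauses (C1), (C2) and (C4) are clear, and the choice of $v_\alpha$ keeps the
promises of $p$. We check (C3) for $\zeta$ of limit level $\mu$. It is trivial
if $\mu>\gamma$, and inherited if $\zeta\in\dom(s^p_c)$. If $\mu\le\gamma$ and
$\zeta\ge\delta_\mu$, it follows from Lemma~\ref{l.frame}(3). Otherwise
$\zeta$ is a new position. By (C3) for $p$ and Lemma~\ref{l.frame}(3), so is
$f_\zeta(\alpha)$ for large $\alpha$. Then
$s^q_c(f_\zeta(\alpha))=t_c\res\alpha=s^q_c(\zeta)\res\alpha$.

For (C6), we need only consider $\eta$ and $\alpha$ such that
$(\alpha^+)^{L_\eta}\le\delta_\alpha$ and $[\alpha,(\alpha^+)^{L_\eta})$
contains a new position of $s^q_m$. Suppose the model $L_\eta[b,b']$ of
Definition~\ref{d.decode} satisfied $\ZF^-$. It would contain $t_m\res\alpha$,
and hence $\epsilon_\alpha$. Then $\delta_\alpha$ would have size $\alpha$ in
$L_\eta$, a contradiction. So $\eta$ accepts.
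\end{proof}

Consequently a generic filter satisfies the hypothesis of Lemma~\ref{l.decode}
for $\alpha=\lambda$ and any regular $\bar\eta>\kappa$.

\subsection{The Main Theorem for Products}

A \emph{configuration} is a family $\langle(\lambda_j,A_j):j\in J\rangle$ of
parameters for blocks, with $J\subseteq L_\kappa$, such that
$|\{j:\lambda_j\le\alpha\}|\le\alpha$ for each cardinal $\alpha<\kappa$. Fix a
configuration. Let $\Q$ be the product of the blocks $Q(\lambda_j,A_j)$ with
supports of size less than $\kappa$. We regard $\Q$ as a subset of $L_\kappa$.

\begin{thm}\label{t.dist}
Let $\lambda<\kappa$ be an uncountable cardinal with $\lambda\le\lambda_j$ for
all $j\in J$.
\begin{enumerate}
\item $\Q$ adds no $\lambda$-sequences of ordinals.
\item Let $\nu=\#(\sigma,m)$ for a string $\sigma\in L_\kappa$. Suppose the
key of $p(j)$ is incompatible with $\sigma$ whenever $m\in A_j$. Suppose also
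that $p$ forces $\dot Y$ to be a string of length $\kappa$ whose proper
initial segments are constructible. Then there are $\gamma\in S_\nu$ above
$\lh(\sigma)$ and $q\le p$ such that
$q\Vdash\dot Y\res\gamma\in L_{\beta(\gamma)}$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), let $p\in\Q$ and dense open sets $D_\xi$ for $\xi<\lambda$ be given.
Put $D_\xi=\Q$ for $\lambda\le\xi<\kappa$, and let $\nu=0$. For (2), let
$D_\xi$ be the set of conditions below $p$ which decide $\dot Y\res\xi$.

Let $z\in L_{\kappa^+}$ list $p$, $\lambda$, $\nu$, the configuration and the
$D_\xi$. In case (2), let it also list $\sigma$ and the function giving the
decided values. Let $\langle\theta_i:i\le\lambda\rangle$ enumerate the first
elements of the club $E(\kappa^{+(\nu+1)},z)$. Then
$E(\theta_i,z)=\{\theta_l:l<i\}$, so $(\theta_i,z)$ is a $\lambda$-frame. We
denote its data by $X^i_\alpha$, $\gamma_i$ and $\delta^i_\alpha$. At limit
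$i$ each of these is the union of the earlier ones. By
Lemma~\ref{l.frame}(1),(2) and elementarity, $\gamma_i\in S_\nu$.

Say that $q\in\Q$ \emph{fills frame $i$} if $q(j)$ fills it when
$\lambda_j<\gamma_i$, and $q(j)$ is trivial otherwise. Every $q\in X^i_0$ has
such an extension. Indeed, $q(j)$ is trivial when $\lambda_j\ge\gamma_i$. When
$\lambda_j<\gamma_i$, the set $\{j':\lambda_{j'}\le\lambda_j\}$ has size at
most $\lambda_j$ and belongs to $X^i_{\lambda_j}$. So $j$ and $q(j)$ belong to
$X^i_{\lambda_j}$, and Lemma~\ref{l.extend} applies.

We define a descending sequence in which $p_i$ fills frame $i$. Let $p_0$ be
the $<_L$-least extension of $p$ filling frame $0$. Given $p_i$, take its
least extension in $D_i\cap D_{\gamma_i}$, and let $p_{i+1}$ be the least
extension of that which fills frame $i+1$. At limits take the componentwise
union. The sequence up to $p_i$ is definable from $z$ and $\theta_i$, so $p_i$
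and its least extension in $D_i\cap D_{\gamma_i}$ lie in $X^{i+1}_0$. Thus the
successor step is possible.

We must check that the union $p_i$ is a condition at a limit $i$. Fix $j$ with
$\lambda_j<\gamma_i$. The union $p_i(j)$ has the lengths, domains and promise
sets required to fill frame $i$, and it keeps all earlier promises. Clauses
(C1), (C2) and (C4) are clear. Clause (C3) is inherited for $\zeta$ in the
domain. For other $\zeta$ it follows from Lemma~\ref{l.frame}(3), or is
trivial if $|\zeta|>\gamma_i$.

For (C5), the only new requirement concerns $\gamma_i$ itself, which lies in
$S_\nu$. It is vacuous, because $\nu\neq\#(y_*\res\xi,m')$ for all $\xi$ and
all $m'\in A_j$, where $y_*$ is the key of $p_i(j)$. In case (1) this holds as
$\nu=0$, and in case (2) by the hypothesis on $p$.

For (C6), the only new case is $(\alpha^+)^{L_\eta}=\delta^i_\alpha$, where
$\lambda_j\le\alpha<\gamma_i$. Let $\pi\colon X^i_\alpha\to L_{\bar\eta}$ be
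the transitive collapse. By Lemma~\ref{l.frame}(2), $\eta\le\bar\eta$. The
hull $X^i_\alpha$ contains $j$ and each $p_l$ with $l<i$, so we may put
\[
G=\{\pi(p_l(j)):l<i\}.
\]
If $\zeta\in X^i_\alpha\cap[\alpha,\kappa)$, then for large $l<i$ we have
$\zeta<\gamma_l$ and $\zeta\in X^l_\rho$ for all $\rho\ge\alpha$. Since
$p_l(j)$ fills frame $l$, $\zeta$ is in the domain of each of its components.
It is also in their promise sets if its level is a successor above $\alpha$.
Hence $G$ satisfies the hypothesis of Lemma~\ref{l.decode} in $L_{\bar\eta}$.
Finally, $\pi$ fixes the values at level $\alpha$ by Lemma~\ref{l.alpha}. So
Lemma~\ref{l.decode}(2) gives (C6).

In case (1), $p_\lambda$ lies in every $D_\xi$ with $\xi<\lambda$. In case
(2), take $q=p_\omega$ and $\gamma=\gamma_\omega$. The value $\tau_n$ which
$p_{n+1}$ gives to $\dot Y\res\gamma_n$ lies in
$X^\omega_\lambda\cap L_\gamma$. By Lemma~\ref{l.frame}(2),
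$L_{\beta(\gamma)}$ contains a set of size $\lambda$ including all the
$\tau_n$, together with an enumeration of it. It also contains every subset of
$\lambda$. Therefore $\bigcup_n\tau_n\in L_{\beta(\gamma)}$.
\end{proof}

For a successor cardinal $\mu<\kappa$, let $\Q^\mu$ be the product in which
each $\lambda_j$ is replaced by $\max(\lambda_j,\mu)$.

\begin{lem}[Factorization]\label{l.factor}
Let $\mu=\rho^+<\kappa$, and let $H$ be $\Q$-generic over $L$.
\begin{enumerate}
\item $\Q$ projects onto $\Q^\mu$, and the quotient is equivalent to a poset
of size at most $\mu^+$.
\item Every function in $L[H]$ from $\rho$ into the ordinals belongs to
$L[H\res\{j:\lambda_j\le\rho\}]$.
\item $\kappa$ is inaccessible in $L[H]$.
\end{enumerate}
\end{lem}

\begin{proof}
Split each component of $p$ into an upper part
$(y,\ s\res[\mu,\kappa),\ R\setminus\mu^+)$ and a lower part
$(s\res\mu,\ R\cap\mu^+)$. Write $p^\mu\in\Q^\mu$ and $\low(p)$ for the two
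families so obtained. Call the family of the $s\res\mu$ the \emph{stem} of
$p$. Only the blocks with $\lambda_j\le\rho$ contribute to $\low(p)$, and
there are at most $\rho$ of them. So there are at most $\mu$ stems and at most
$\mu^+$ lower parts.

If $q\le p^\mu$, joining $q$ with $\low(p)$ gives a condition below $p$. Here
we use that $\mu$ is a successor, so that each instance of (C3) concerns only
one of the two parts. Thus $p\mapsto p^\mu$ is a projection. Let $H^\mu$ be
the induced generic filter, and consider $p,p'$ in the quotient
$\{p:p^\mu\in H^\mu\}$.

If $p$ and $p'$ have the same stem, they are compatible in the quotient. To
see this, join a common extension of $p^\mu$ and $p'^\mu$ in $H^\mu$ with the
stem and the union of the lower promise sets. So the quotient is $\mu^+$-cc.

If $\low(p)=\low(p')$, then any $p''\le p$ in the quotient is compatible with
$p'$. To see this, join $\low(p'')$ with a common extension of $p''^\mu$ and
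$p'^\mu$ in $H^\mu$. So $p$ and $p'$ belong to the same generic filters, which
proves (1).

Now let $f\in L[H]$ map $\rho$ into the ordinals. In $L[H^\mu]$, choose for
each $\xi<\rho$ a maximal antichain deciding $f(\xi)$. Form the table of all
triples $(\xi,\low(p),\text{value decided by }p)$ for $p$ in these antichains.
The table has size at most $\mu$, so it lies in $L$ by
Theorem~\ref{t.dist}(1). It computes $f$ from $\{\low(p):p\in H\}$, which
proves (2).

The range of $f$ is covered by a constructible set of size at most $\mu$, and
there are fewer than $\kappa$ tables with values in $2$. As $\rho$ was
arbitrary, (3) follows.
\end{proof}

\section{Signatures and Amalgamation}\label{s.sign}

\subsection{Standard Extensions}

A \emph{standard forcing} is a poset $\St=\Q\times\C$, where the configuration
of $\Q$ and the poset $\C$ are elements of $L_\kappa$. We call these its
\emph{parameters}. Standard forcings are always computed in $L$. Up to
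isomorphism they are closed under finite products. By Lemma~\ref{l.factor},
they keep $\kappa$ inaccessible when used over $L$.

From now on we work in a $\Coll(\omega,\kappa^{++})$-generic extension
$\Omega$ of $L$. Every inner model $W$ we consider arises from $L$ by finitely
many steps of forcing with posets of size at most $\kappa$ and passing to
intermediate models. So in $W$, $2^\kappa=\kappa^+$ and $\kappa^{++}$ is a
cardinal. Hence $\Omega$ contains generic filters over $W$ for such posets,
through any condition. Also, by Fact~\ref{f.coll}, for any formula $\chi$ with
parameters in $W$,
\begin{equation}\label{e.local}
\Omega\models\chi\iff
W\models\text{``}\Coll(\omega,\kappa^{++})\text{ forces }\chi\text{''}.
\end{equation}

A \emph{ground} is a model $L[a]$, with $a$ a bounded subset of $\kappa$,
which is contained in a standard generic extension of $L$. Quantifiers over
grounds are read as quantifiers over such sets $a$. For grounds $M$ and $M'$,
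write $M\le M'$ if $M\subseteq M'\subseteq M[k]$ for some $k$ which is generic
over $M$ for a standard forcing.

\begin{lem}\label{l.rechoose}
Suppose $M\le M_0$, and $k$ is standard generic over $M_0$. Then there is a
standard generic $k_0$ such that $M_0\subseteq M[k_0]$ and $k_0\times k$ is
generic over $M$. In particular, $\le$ is transitive.
\end{lem}

\begin{proof}
By the intermediate model theorem, $M_0$ is an extension of $M$ by a complete
subalgebra of the completion of a standard forcing. Take $k_0$ generic over
$M_0[k]$ for the quotient. By the product lemma, $k$ is generic over
$M_0[k_0]=M[k_0]$.
\end{proof}

Taking $M=L$, we see that $L[a,a']$ is a ground whenever $L[a]$ is a ground
and $a'$ is a bounded subset of $\kappa$ in a standard extension of $L[a]$.

\begin{lem}[No forgery]\label{l.forge}
Let $k$ be standard generic over $L$, and let $(C,Y)\in L[k]$ be a branch
through $T_m$. Then $C$ is the key of a block $j$ of $k$ with $m\in A_j$.
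\end{lem}

\begin{proof}
Suppose not, and let $H$ be the $\Q$-part of $k$. There are fewer than
$\kappa$ blocks. So some proper initial segment $\sigma$ of $C$ is
incompatible with the key of every block $j$ with $m\in A_j$. Let
$\nu=\#(\sigma,m)$. Then $Y\res\gamma\notin L_{\beta(\gamma)}$ for all
$\gamma\in S_\nu$ above $\lh(\sigma)$. By Lemma~\ref{l.mutual}(3),
$Y\in L[H]$.

Choose $p\in H$ whose keys all have length at least $\lh(\sigma)$, and which
forces that $\dot Y$ has the property just stated and constructible proper
initial segments. This contradicts Theorem~\ref{t.dist}(2).
\end{proof}

\subsection{Signatures}

We define the signature of a string by the branches that \emph{could} be
added. This makes it independent of the ground in which it is computed.

\begin{dfn}
Let $M$ be a ground and $C\in M$ a string of length $\kappa$. The
\emph{signature} $\sig(C)$ is the set of $m\in\omega$ such that some condition
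in some standard forcing forces over $M$ that $(C,Y)$ is a branch through
$T_m$ for some $Y$. Note that $\sig(C)\in M$.
\end{dfn}

\begin{lem}\label{l.sig}
Let $M\le M'$, as witnessed by $k$.
\begin{enumerate}
\item A string $C\in M$ has the same signature in $M$ and in $M'$.
\item If $C\in M'$ and $m\in\sig(C)$, then either $C\in M$, or $C$ is the key
of a block $j$ of $k$ with $m\in A_j$.
\item Every $C\in L$ has empty signature.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given a condition witnessing $m\in\sig(C)$ over $M$ or over $M'$, take
$k'$ generic over $M[k]$ containing it. The resulting branch lies both in
$M'[k']$ and in $M[k\times k']$. So $m\in\sig(C)$ over both grounds.

(2) Take $k'$ as above, with a branch $(C,Y)\in M[k\times k']$. By
Lemma~\ref{l.rechoose}, choose $k^*$ such that $M\subseteq L[k^*]$ and
$k^*\times k\times k'$ is generic over $L$. By Lemma~\ref{l.forge}, $C$ is the
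key of a block $j$ of this filter with $m\in A_j$. This block does not belong
to $k'$, since $C\in M[k]$. If it belongs to $k^*$, then
$C\in L[k^*]\cap M[k]$, and so $C\in M$ by Lemma~\ref{l.mutual}(1).

(3) This follows from Lemma~\ref{l.forge}, since keys are not constructible.
\end{proof}

For a real $x$ and $e\in\{0,1\}$, let $B(x,e)\subseteq\omega$ be the graph of
the sequence $\langle e,x(0),x(1),\dots\rangle$, coded by a recursive pairing
function. Distinct sets of this form are incomparable under inclusion.

\begin{dfn}\label{d.good}
For a ground $M$, let
\[
\Gamma_e(M)=\{x : B(x,e)=\sig(C)\text{ for some }C\in M\}.
\]
Call $M$ \emph{good} if every nonempty signature in $M$ has the form $B(x,e)$,
and $\Gamma_0(M)\cap\Gamma_1(M)=\emptyset$.

Write $M\sqsubseteq M'$ if $M$ and $M'$ are good, $M\le M'$, and every real in
$\Gamma_1(M')\setminus\Gamma_1(M)$ is unbounded over $M$.
\end{dfn}

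Lemma~\ref{l.sig} has the following immediate consequences. The sets
$\Gamma_e(M)\subseteq M$ increase with $\le$, and goodness passes downwards
along $\le$. The ground $L$ is good, and $\sqsubseteq$ is transitive. A
generic extension of a good $M$ by a poset in $L_\kappa$ has no new nonempty
signatures, so it is a $\sqsubseteq$-extension of $M$.

Let $\psi(u,x,e)$ be the following lightface $\Pi^1_2$ statement.
\begin{quote}
Every countable transitive model $W$ of $\ZF^-$ which contains $u$ and $x$,
and whose height $\eta$ is a test ordinal, satisfies: there is $C$ such that
for each $m\in B(x,e)$ there is $Y$ for which $(C,Y)$ is a branch through
$T^\eta_m$.
\end{quote}

\begin{lem}[Signing]\label{l.sign}
Let $M$ be good, and let $x\in M\setminus\Gamma_{1-e}(M)$ be a real. There is
a good $M'\ge M$ such that $\Gamma_e(M')=\Gamma_e(M)\cup\{x\}$,
$\Gamma_{1-e}(M')=\Gamma_{1-e}(M)$, and some real $u\in M'$ satisfies
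$\psi(u,x,e)$ in $\Omega$.
\end{lem}

\begin{proof}
Put $B=B(x,e)$ and $\lambda=\omega_1^L$. Let $H\times g$ be generic over $M$
for $Q(\lambda,\omega)\times\Coll(\omega,\lambda^+)$. Define $F_c$ and $Y_c$
from $H$ as in Lemma~\ref{l.decode}, and let $C=Y_*$. Put
\[
b=\langle F_c\res[\lambda,\lambda^+) : c\in B\cup\{*\}\rangle,
\qquad M'=M[g,b].
\]
By Lemma~\ref{l.decode}, $M'$ contains $C$ and each $Y_m$ with $m\in B$. Thus
$B\subseteq\sig(C)$.

Let $m\notin B$, and let $H'$ be the projection of $H$ to
$Q(\lambda,\omega\setminus\{m\})$. Since $B\in M$, we have
$M'\subseteq M[H'\times g]$. As $C\notin M$, Lemma~\ref{l.sig}(2) gives
$m\notin\sig(C)$. So $\sig(C)=B$. By the same lemma, every other string in
$M'$ with nonempty signature lies in $M$. This proves the claims about
goodness and the sets $\Gamma_0$, $\Gamma_1$.

Let $u\in M'$ be a real coding the hereditarily countable set $b$. Suppose $W$
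and $\eta$ are as in $\psi(u,x,e)$. Then $b\in W$, so $\eta>\lambda^+$, and
therefore $\kappa_\eta>\lambda$ and $(\lambda^+)^{L_\eta}=\lambda^+$. Apply
Lemma~\ref{l.decode}(2) with a large regular $\bar\eta$. For each $m\in B$, it
shows that $(\dec^\eta_\lambda(F_*),\dec^\eta_\lambda(F_m))\in W$ is a branch
through $T^\eta_m$. The first coordinate does not depend on $m$, so
$\psi(u,x,e)$ holds.
\end{proof}

\subsection{Amalgamation and Random Reals}

\begin{lem}[Amalgamation]\label{l.amalg}
Suppose $M\sqsubseteq M_0$ and $M\sqsubseteq M_1\subseteq M[k_1]$, where $k_1$
is standard generic over $M_0$. Let $M_2$ be the ground generated by $M_0$ and
$M_1$. Then $M_0\sqsubseteq M_2$ and $M_1\sqsubseteq M_2$.
\end{lem}

\begin{proof}
By Lemma~\ref{l.rechoose}, choose $k_0$ such that $M_0\subseteq M[k_0]$ and
$k_0\times k_1$ is generic over $M$. The situation is now symmetric. For $i<2$
we have $M_2\subseteq M_i[k_{1-i}]$, so $M_i\le M_2$.

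Let $C\in M_2$ have nonempty signature. By Lemma~\ref{l.sig}(2),
$C\in M[k_i]$ for some $i<2$. As also $C\in M_i[k_{1-i}]$,
Lemma~\ref{l.mutual}(1) gives $C\in M_i$. So the nonempty signatures of $M_2$
are those of $M_0$ and $M_1$, and
$\Gamma_e(M_2)=\Gamma_e(M_0)\cup\Gamma_e(M_1)$.

Suppose $x\in\Gamma_1(M_i)\cap\Gamma_0(M_{1-i})$. Then $x$ lies in both $M_0$
and $M_1$, and hence in $M$. Since $M\sqsubseteq M_i$, it follows that
$x\in\Gamma_1(M)\subseteq\Gamma_1(M_{1-i})$. This contradicts the goodness of
$M_{1-i}$. So $M_2$ is good.

Finally, a real in $\Gamma_1(M_2)\setminus\Gamma_1(M_i)$ lies in
$\Gamma_1(M_{1-i})\setminus\Gamma_1(M)$. It is therefore unbounded over $M$.
By Lemma~\ref{l.mutual}(2) it is unbounded over $M[k_i]$, which contains
$M_i$.
\end{proof}

The following lemma is where measure and category part ways.

\begin{lem}\label{l.random}
If $M\sqsubseteq M'$ and $r\in M'$ is random over $M$, then
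$M[r]\sqsubseteq M'$.
\end{lem}

\begin{proof}
Clearly $M\le M[r]$. It suffices to show $M[r]\le M'$. For then $M[r]$ is
good, and every real in $\Gamma_1(M')\setminus\Gamma_1(M[r])$ is unbounded
over $M$, and hence over $M[r]$ by Fact~\ref{f.random}.

Let $M'\subseteq M[k]$, where $k$ is generic for $\Q\times\C$. Choose $k^*$
such that $M\subseteq L[k^*]$ and $k^*\times k$ is generic over $L$. Take a
cardinal $\rho<\kappa$ which is uncountable in $M$ and such that the
parameters of both forcings lie in $L_\rho$. Put $\mu=\rho^+$, and let $H^\mu$
be the $\Q^\mu$-generic filter induced by $k$.

We claim that $M[H^\mu]$ has the same reals as $M$. Write $k^*=H^*\times g^*$,
where $g^*$ is generic for the factor in $L_\rho$. A real of $L[k^*][H^\mu]$
has a name for that factor which is coded by a subset of $\rho$ in
$L[H^*\times H^\mu]$. By Lemma~\ref{l.factor}(2), this name lies in $L[H^*]$,
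so the real lies in $L[k^*]$. The claim now follows from
Lemma~\ref{l.mutual}(1).

Hence $r$ is random over $M[H^\mu]$, and $M$ and $M[H^\mu]$ have the same
random forcing. By the product lemma, $H^\mu$ is generic over $M[r]$.

By Lemma~\ref{l.factor}(1), $M[k]$ is an extension of $M[H^\mu]$ by a poset of
size at most $\mu^+$. Let $g$ be $\Coll(\omega,\mu^+)$-generic over $M[k]$.
The ordinal $\mu^+$ is uncountable in $M[H^\mu][r]$. So Fact~\ref{f.coll}
gives $M[k][g]=M[r][H^\mu][g']$ for some $g'$ which is
$\Coll(\omega,\mu^+)$-generic over $M[r][H^\mu]$. This is a standard extension
of $M[r]$ containing $M'$.
\end{proof}

\section{Proof of the Main Theorem}\label{s.main}

\subsection{Definition of the Model}

A \emph{task} is a tuple $(\St,i_0,\xi,\xi')$, where $\St$ is a standard
forcing and $i_0,\xi,\xi'<\kappa$. There are $\kappa$ tasks. In $L$, assign a
task to each stage $i<\kappa$ so that $i_0\le i$ and each task is assigned
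cofinally often.

Let $\St_i=\Q_i\times\C_i$ be the forcing in the task at stage $i$. Choose
strictly increasing cardinals $\rho_i<\kappa$ such that the parameters of
$\St_i$ lie in $L_{\rho_i}$, and put $\mu_i=\rho_i^+$. By
Lemma~\ref{l.factor}(1) and Fact~\ref{f.coll}(1),
\[
\Q_i^{\mu_i}\times\Coll(\omega,\mu_i^+)
\quad\text{is equivalent to}\quad
\St_i\times\Coll(\omega,\mu_i^+).
\]
Fix these equivalences in $L$. The blocks of all the $\Q_i^{\mu_i}$ together
form a configuration. Let $\mathbb P$ be the product of its forcing with the
finite support product of the $\Coll(\omega,\mu_i^+)$.

Let $K\in\Omega$ be $\mathbb P$-generic over $L$. For $i\le i'<\kappa$, the
part $K\res[i,i')$ is standard generic over $L[K\res i]$. The $i$-th
coordinate of $K$ yields a filter $k_i$ which is $\St_i$-generic over
$L[K\res i]$.

\begin{lem}\label{l.last}
In $L[K]$, $\kappa$ is regular, and every real belongs to $L[K\res i]$ for
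some $i<\kappa$.
\end{lem}

\begin{proof}
Let $H$ be the part of $K$ coming from the blocks. By Lemma~\ref{l.factor}(3),
$\kappa$ is inaccessible in $L[H]$, so the product of the collapses is
$\kappa$-cc there. Hence $\kappa$ stays regular. Moreover, each real has a
name in $L[H]$ which mentions boundedly many collapses and is coded by a
bounded subset of $\kappa$. By Lemma~\ref{l.factor}(2), this name lies in the
extension by boundedly many stages of $H$.
\end{proof}

We define bounded sets $a_i\subseteq\kappa$ by recursion, writing
$N_i=L[\langle a_l:l<i\rangle]$. Let $(\St_i,i_0,\xi,\xi')$ be the task at
stage $i$. Let $a$ be the $\xi$-th element of $L[\langle a_l:l<i_0\rangle]$,
and let $a'$ be the $\xi'$-th element of $L[a,k_i]$, in the canonical
well-orders. If $a$ and $a'$ are bounded subsets of $\kappa$ and
$N_i\sqsubseteq N_i[a']$, put $a_i=a'$. Otherwise put $a_i=\emptyset$.
Finally, let
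\[
N=L[\langle a_i:i<\kappa\rangle].
\]
The test at stage $i$ can be carried out in $N_i[k_i]$: the relation
$N_i\le N_i[a']$ holds automatically, and signatures are computed inside
grounds. Therefore
\begin{equation}\label{e.tail}
N_i\subseteq L[K\res i],\qquad
N_{i'}\subseteq N_i[K\res[i,i')],\qquad
N\subseteq N_i[K\res[i,\kappa)]
\end{equation}
for $i\le i'<\kappa$. In particular, the $N_i$ form a $\le$-increasing chain
of grounds.

\subsection{The Final Stage}

\begin{lem}\label{l.chain}
For $i\le i'<\kappa$ we have $N_i\sqsubseteq N_{i'}$. Every real of $N$
belongs to some $N_i$.
\end{lem}

\begin{proof}
We use induction on $i'$; only limit stages need an argument. Let $i'$ be a
limit, and let $C\in N_{i'}$ have nonempty signature. By Lemma~\ref{l.sig},
$C$ is a key of $K\res i'$. So $C\in L[K\res l]$ for some $l<i'$. By
\eqref{e.tail} and Lemma~\ref{l.mutual}(1), $C\in N_l$.

Thus each nonempty signature of $N_{i'}$ already occurs at an earlier stage.
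The induction hypothesis now gives both the goodness of $N_{i'}$ and the
unboundedness requirement. The second claim follows in the same way from
Lemma~\ref{l.last}, \eqref{e.tail} and Lemma~\ref{l.mutual}(1).
\end{proof}

Let $\B$ be the family of grounds $M$ such that $M\sqsubseteq N_i$ for some
$i$, and hence for all sufficiently large $i$. It contains every $N_i$.

\begin{lem}[Saturation]\label{l.sat}
Let $M\in\B$, and let $\chi$ be a formula with parameters in $M$. If some
$M'\sqsupseteq M$ satisfies $\chi(M')$ in $\Omega$, then some such $M'$
belongs to $\B$.
\end{lem}

\begin{proof}
Let $M=L[a]\sqsubseteq N_{i_0}$. Let $M'=L[a']\subseteq M[k]$, where $k$ is
$\St$-generic over $M$. Then $a$ is the $\xi$-th element of $N_{i_0}$, and
$a'$ is the $\xi'$-th element of $L[a,k]$, for some $\xi,\xi'<\kappa$. By
\eqref{e.local}, some $p\in k$ forces over $M$ that the $\xi'$-th element
$\dot a'$ of $L[a,\dot k]$ is a bounded subset of $\kappa$, and that
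$M\sqsubseteq L[\dot a']$ and $\chi(L[\dot a'])$ hold after collapsing
$\kappa^{++}$.

The stages with task $(\St,i_0,\xi,\xi')$ form an unbounded constructible set.
By genericity of $K$, there is such a stage $i$ with $p\in k_i$. Let $a''$ be
the value of $\dot a'$ under $k_i$. By \eqref{e.local} again,
$M\sqsubseteq L[a'']$ and $\chi(L[a''])$ hold in $\Omega$.

Lemma~\ref{l.amalg} shows that $N_i[a'']$ is a $\sqsubseteq$-extension of both
$N_i$ and $L[a'']$. So $a_i=a''$, and $L[a'']\sqsubseteq N_{i+1}$.
\end{proof}

Applying the lemma to collapse extensions of $L$, we see that every ordinal
below $\kappa$ is countable in $N$. So $\kappa=\omega_1^N$. Since $\kappa$ is
inaccessible in $N_i$, the reals of $N_i$ form a countable set in $N$.

\subsection{Definable Sets Are Measurable}

In $\Omega$, define a relation $M\Vvdash\varphi(\bar y)$ by recursion on
$\varphi\in\mathcal L$, for good grounds $M$ and reals $\bar y\in M$. For
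atomic formulas it is truth, and it commutes with negation and conjunction.
For the quantifier, let
\[
M\Vvdash\exists v\,\varphi(v,\bar y)\iff
M'\Vvdash\varphi(w,\bar y)\text{ for some }M'\sqsupseteq M
\text{ and some real }w\in M'.
\]
This relation is definable in $\Omega$ without reference to $K$.

\begin{lem}\label{l.truth}
Let $M\in\B$ and $\bar y\in M$. Then $M\Vvdash\varphi(\bar y)$ if and only if
$\varphi(\bar y)$ is true in the reals of $N$.
\end{lem}

\begin{proof}
We use induction on $\varphi$; only the quantifier needs an argument. Suppose
$\varphi(w,\bar y)$ is true for some $w\in N$. Choose $i$ with
$M\sqsubseteq N_i$ and $w\in N_i$. By induction
$N_i\Vvdash\varphi(w,\bar y)$, and so $M\Vvdash\exists v\,\varphi(v,\bar y)$.

Conversely, suppose $M\Vvdash\exists v\,\varphi(v,\bar y)$. By
Lemma~\ref{l.sat}, the witnessing $M'$ can be found in $\B$. Then $w\in N$,
and $\varphi(w,\bar y)$ is true by induction.
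\end{proof}

\begin{thm}\label{t.measure}
In $N$, every set of reals in $L(\R)$ is Lebesgue measurable.
\end{thm}

\begin{proof}
By Lemma~\ref{l.infinitary}, such a set $Z$ is defined by a formula
$\varphi(v,\bar y)$ of $\mathcal L$. Choose $i$ with $\bar y\in N_i$. Let
$r\in N$ be random over $N_i$. By Lemmas~\ref{l.chain} and~\ref{l.random},
$N_i[r]\in\B$. So
\[
r\in Z\iff N_i[r]\Vvdash\varphi(r,\bar y).
\]
By \eqref{e.local}, the right side is equivalent to $N_i[r]\models\chi(r)$,
for one formula $\chi$ with parameters in $N_i$. By Fact~\ref{f.random}, $Z$
agrees with a Borel set on the reals which are random over $N_i$. These reals
form a set of measure one in $N$, because $N_i$ has only countably many Borel
codes.
\end{proof}

\subsection{A $\Delta^1_3$ Set Without the Baire Property}

Put $\Gamma_e=\bigcup_{i<\kappa}\Gamma_e(N_i)$. By Lemma~\ref{l.chain},
$\Gamma_0$ and $\Gamma_1$ are disjoint. Also $\Gamma_e(M)\subseteq\Gamma_e$
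for each $M\in\B$.

\begin{thm}\label{t.baire}
In $N$, the set $\Gamma_1$ is $\Delta^1_3$ and does not have the Baire
property.
\end{thm}

\begin{proof}
Suppose $\psi(u,x,e)$ holds in $N$; we show that $x\in\Gamma_e$. Apply $\psi$
to the transitive collapse of a countable elementary submodel of
$L_\theta[u,x]$, where $\theta>\kappa$ is regular in $N$. By elementarity,
$L[u,x]$ contains a string $C$ and, for each $m\in B(x,e)$, a branch $(C,Y)$
through $T_m$. Choose $i$ with $u,x\in N_i$. Then $B(x,e)\subseteq\sig(C)$ in
$N_i$. Since $N_i$ is good, equality holds, and so $x\in\Gamma_e$.

Next, let $x$ be any real of $N$, say $x\in N_i$. Put $e=1$ if
$x\in\Gamma_1(N_i)$, and $e=0$ otherwise. The ground $M'$ given by
Lemma~\ref{l.sign} for $N_i$, $x$ and $e$ has $\Gamma_1(M')=\Gamma_1(N_i)$, so
$N_i\sqsubseteq M'$. By Lemma~\ref{l.sat}, some $u\in N$ satisfies
$\psi(u,x,e)$ in $\Omega$, and therefore in $N$.

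It follows that $\Gamma_0$ and $\Gamma_1$ partition the reals of $N$, and that
in $N$
\[
x\in\Gamma_e\iff\exists u\ \psi(u,x,e).
\]
So both sets are $\Sigma^1_3$, and $\Gamma_1$ is $\Delta^1_3$.

Every compact set in $N$ is bounded by a real in some $N_i$. By
Lemma~\ref{l.chain}, its intersection with $\Gamma_1$ is contained in $N_i$,
and so is countable. Hence $\Gamma_1$ contains no nonempty perfect set. If it
had the Baire property, it would be meager.

Let $Z$ be a meager Borel set, coded in $N_i$, and let $x$ be Cohen generic
over $N_i$. Then $x\notin Z$, $x$ is unbounded over $N_i$, and
$\Gamma_e(N_i[x])=\Gamma_e(N_i)$ for both $e$. Lemma~\ref{l.sign}, applied to
$N_i[x]$ with $e=1$, yields $M'\sqsupseteq N_i$ such that
$\Gamma_1(M')\not\subseteq Z$. By Lemma~\ref{l.sat}, there is such an $M'$ in
$\B$. So $\Gamma_1\not\subseteq Z$, and $\Gamma_1$ is not meager.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
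If there is an inaccessible, there is one in $L$, and the construction above
applies. Let $W=L(\R)^N$. It satisfies $\ZF$ and Dependent Choice. By
Theorems~\ref{t.measure} and~\ref{t.baire}, all its sets of reals are
measurable, and it has a $\Delta^1_3$ set without the Baire property.

Force over $W$ with the countable partial functions from $\omega_1$ into the
reals. The extension satisfies $\ZFC$, since its reals are well-ordered. By
Dependent Choice, it has no new $\omega$-sequences of ordinals. In particular
it has the same reals, so $\Gamma_1$ is still a $\Delta^1_3$ set without the
Baire property.

The forcing is weakly homogeneous. Hence every set of reals definable in the
extension from an $\omega$-sequence of ordinals belongs to $W$, and is
therefore Lebesgue measurable.
\end{proof}

\end{document}
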